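\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title{Prime Points of Sphere Packings and Kac-Moody Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vectors with prime coordinates in the thin orbits attached to sphere packings and Kac-Moody root systems. Suppose an integral Kleinian packing of dimension $n\geq 6$ contains $n+2$ mutually tangent spheres, as the Apollonian packings of dimensions 6, 7 and 8 do. We show that the configurations whose $n+2$ bends are all prime, up to fixed factors, are Zariski dense in the Descartes cone. We prove the analogous statement for every nonzero Weyl orbit in the root lattice of an indecomposable, nondegenerate, symmetrizable root system with an affine subdiagram on at least six nodes, other than the hexagon. For the product of the coordinates on these orbits, this gives the optimal saturation number conjectured by Bourgain, Gamburd and Sarnak. For example, the real roots of $E_n$, $n\geq 10$, with all coefficients prime are Zariski dense among all real roots.
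\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This article is about the primes which occur in integral sphere packings and in Kac-Moody root lattices. These are two cases of one problem, which is easiest to see in the plane. The curvatures of four mutually tangent circles satisfy
\begin{equation}\label{descartes}
2(c_1^2+c_2^2+c_3^2+c_4^2)-(c_1+c_2+c_3+c_4)^2=0.
\end{equation}
Whitehead \cite{Wh} studies the left side as the invariant form of a rank 4 Kac-Moody root system. Its Weyl group is the Apollonian group, and the quadruples of an integral packing make up one Weyl orbit in the root lattice. He suggests extending this picture both to other Cartan matrices and to other packings. In dimension $n$, the bends (inverse radii) of $n+2$ mutually tangent spheres lie on the Descartes cone
\begin{equation}\label{gosset}
n(c_1^2+\cdots+c_{n+2}^2)-(c_1+\cdots+c_{n+2})^2=0.
\end{equation}
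In either direction we meet an orbit $\Or\subset\Z^D$ which is Zariski dense in a quadric $Y$. The group is usually thin, meaning that it has infinite index in the integral orthogonal group.

A basic question about $\Or$ is whether all the coordinates can be prime at once. Some fixed factors may be unavoidable; a primitive solution of \eqref{descartes}, for instance, has two even entries. Let $\Delta$ be the greatest common divisor of the products $x_1\cdots x_D$ for $x\in\Or$. The \emph{saturation number} $r_0$ is the least $r$ such that the points of $\Or$ where $x_1\cdots x_D/\Delta$ has at most $r$ prime factors, counted with multiplicity, are Zariski dense in $Y$. Clearly $r_0\geq D$. The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}, completed by Salehi Golsefidy and Sarnak \cite{SGS}, shows that $r_0$ is finite. In this setting, the conjecture of \cite{BGS} is that
\begin{equation}\label{conj}
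r_0=D
\end{equation}
when there is no local obstruction, that is, when for every $q$ some value of $x_1\cdots x_D/\Delta$ is coprime to $q$. The parity problem prevents the sieve from proving this.

We will establish a more precise property. For a finite set $S$ of primes, the $S$-part of a nonzero integer is its largest positive divisor composed of primes in $S$. Say that $\Or$ \emph{has dense prime points} if there is a finite set $S_0$ of primes for which the following holds. Take any finite $S\supset S_0$ and any $\mathbf c\in\Or$ with nonzero coordinates, and let $d_i$ be the $S$-part of $c_i$. Then
\begin{equation}\label{primepoints}
\{x\in\Or \ :\ |x_1|/d_1,\ \ldots,\ |x_D|/d_D \text{ are all prime}\}
\end{equation}
is Zariski dense in $Y$. This implies the conjecture. Indeed, let $S$ contain $2$ and the primes dividing $\Delta$, and choose $\mathbf c$ with $c_1\cdots c_D/\Delta$ coprime to $S$; then $d_1\cdots d_D=\Delta$.

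Our main results produce three families of orbits with dense prime points. Theorem \ref{thm:weyl} treats every nonzero Weyl orbit of an indecomposable, nondegenerate, symmetrizable root system which has an affine subdiagram on at least six nodes, other than the hexagon. There is no bound on the rank, so there is no bound on the number of simultaneous primes. Theorem \ref{thm:descartes} treats $n+2$ mutually tangent spheres in any integral Kleinian packing of dimension $n\geq6$. This includes the Apollonian packings in dimensions 6, 7 and 8 \cite{Max,Ba1,Ba2}. Theorem \ref{thm:generic} treats a general tuple of $n+2$ spheres in every integral Kleinian packing of dimension $n\geq12$. The method does not reach dimensions 2 through 5. In particular, we do not prove \eqref{conj} for circle packings.

The closest earlier result is due to Sarnak \cite{Sa}, who showed that two tangent circles in a primitive Apollonian packing have prime curvatures on a Zariski dense set. Fuchs \cite{Fu} gives an upper bound for the saturation number of all four curvatures. Nevo and Sarnak \cite{NS} and Horesh and Nevo \cite{HN} make all coordinates prime on certain homogeneous varieties, where the group is arithmetic. For a quadric in sufficiently many variables, prime points are found among \emph{all} integer points by Liu \cite{Liu}, Zhao \cite{Zh} and Green \cite{Gr}; see also the recent \cite{Kow,Seven}. Those theorems do not place a prime point in any given thin orbit. We know of no earlier sphere packing or thin Weyl orbit for which \eqref{conj} has been proved.

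The proof exploits affine root subsystems. In \cite{Wh}, sums over orbits of an affine Weyl group give theta functions. Geometrically, an orbit of its translation subgroup consists of \emph{all} the points of a lattice coset which lie on a paraboloid. On this part of $\Or$, membership in the thin orbit is expressed by one quadratic equation, and the circle method applies. A point of height $X$ on the paraboloid has its coordinates within $O(\sqrt X)$ of fixed multiples of one another, so we need primes in almost all intervals of that length. These are supplied by Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. We carry this out in Sections \ref{sums} and \ref{paraboloid}. The minor arc estimates adapt the bilinear method of \cite{Liu} and the mean value method of Hua \cite{Hua}.

The paraboloid moves only the coordinates in the affine subdiagram. We make the others prime beforehand, one at a time, by Sarnak's device of applying a theorem of Iwaniec inside a subgroup. Each choice might create a new local obstruction, at a large prime, for the choices still to come. Section \ref{cusps} shows how to prevent this; unipotent groups are used for a related purpose in \cite{SGS}. Sections \ref{weyl} and \ref{packings} give the applications to root systems and to packings.

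\section{Exponential Sums}\label{sums}

Let $Q$ be a quadratic form on an $N$-dimensional rational vector space, and let $\lambda_1,\ldots,\lambda_t$ be linear forms. We call the system $(Q;\lambda_1,\ldots,\lambda_t)$ \emph{regular} if $6\leq N\leq t\leq 2N-1$, any $N$ of the $\lambda_i$ are linearly independent, and one of the following holds.
\begin{itemize}
\item[(A)] $t=N$. When $Q$ is written in the coordinates $\lambda_i$, every square occurs, and the cross terms which occur form the underlying graph of an affine Dynkin diagram other than the hexagon $A_5^{(1)}$.
\item[(B)] $t=N$ and $Q=b\sum z_i^2+b'(\sum z_i)^2$, where $bb'\neq0$ and $z_i$ is a nonzero rational multiple of $\lambda_i$.
\item[(C)] There are 5-dimensional subspaces $V_1,V_2$, perfectly paired by the bilinear form of $Q$, such that each $\lambda_i$ vanishes on $V_1$ or on $V_2$.
\end{itemize}
Regularity is unaffected by rescaling $Q$ or any $\lambda_i$.

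In this section we fix a regular system with integer coefficients on $\Z^N$. Let $H$ be a large integer. Let $F$ be the sum of $Q$ and a linear form with integer coefficients of size $O(H)$. Let $g_1,\ldots,g_t:\Z\to\C$ be bounded by $1$ and supported in $[-H,H]$. Implied constants, and exponents denoted by $C$, are independent of $H$ and the $g_i$ and uniform in $F$. With $e(\theta)=e^{2\pi i\theta}$, set
\begin{equation}
G(\theta)=\sum_{y\in\Z^N}e(\theta F(y))\prod_{i=1}^t g_i(\lambda_i(y)).
\end{equation}
Only $|y|\ll H$ contribute. For $R\geq1$, let $\M(R)$ be the set of $\theta\in\R/\Z$ with $\|q\theta\|\leq R/H^2$ for some positive integer $q\leq R$. It has measure $O(R^2/H^2)$, and it is the whole circle if $R\geq H$.

\begin{proposition}\label{prop:minor}
Let $\mathfrak N=\M(2R)\setminus\M(R)$. Then
\[
\int_{\mathfrak N}|G(\theta)|\,d\theta\ll H^{N-2}R^{-1/2}(\log H)^C.
\]
\end{proposition}

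\begin{proof}
We may assume $R<H$. For $\theta\in\mathfrak N$, Dirichlet's theorem gives a reduced fraction $a/q$ with $R<q\leq H^2/R$ and $|\theta-a/q|\leq q^{-2}$. Put $\epsilon=(R^{-1}\log H)^{1/2}$. Then
\[
\sum_{|h|\ll H}\min(H,\|h\theta\|^{-1})\ll (H/q+1)(H+q\log q)\ll \epsilon^2H^2.
\]
For a fixed integer $b\neq0$ and any real $\eta$, it follows that
\begin{equation}\label{basic}
\big\|\big(e(b\theta mn)\big)_{|m|,|n|\ll H}\big\|_{\mathrm{op}}\ll\epsilon H,
\qquad
\Big|\sum_{|n|\ll H}e(b\theta n^2+\eta n)\Big|\ll\epsilon H.
\end{equation}
The first bound is Schur's test for the product of the matrix with its adjoint, and the second is Weyl differencing.

We are free to use any rational basis $e_1,\ldots,e_N$. Multiply it by a fixed integer so that it lies in $\Z^N$, and split $\Z^N$ into finitely many cosets $y_0+\sum n_ie_i$. On each coset, $F$ is an integer polynomial in variables $|n_i|\ll H$, with linear coefficients $O(H)$. We bound the sum over one coset.

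In case (A), take the basis dual to the $\lambda_i$. The summand is a product of bounded functions of the individual $n_i$, and of one factor $e(b_{ij}\theta n_in_j)$ for each edge. By a fork at the end of a path we mean two leaves attached to that end. Inspection of the affine diagrams \cite[\S4.8]{Kac} shows that, unless the graph is $E_6^{(1)}$, it has an induced subgraph with at least five edges which is a path with forks at zero, one or two ends. Suppose the path has $\ell$ edges and there are $f$ forks, so $\ell+2f\geq5$. Fix the variables outside this subgraph.

To each end of the path, with variable $n$, attach a function $\phi(n)$. If there is no fork, $\phi=1$. Otherwise $\phi(n)$ is the sum, over the two leaf variables, of all the factors involving them. The sum over the subgraph is the pairing of the two functions $\phi_1,\phi_2$ through $\ell$ matrices as in \eqref{basic}, interspersed with bounded diagonal matrices. So it is
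\[
\ll(\epsilon H)^\ell\,\|\phi_1\|_2\|\phi_2\|_2.
\]
At an end with no fork, $\int_{\mathfrak N}\|\phi\|_2^2\,d\theta\ll R^2H^{-1}$. At a fork, $\phi(n)$ is a product of two quadratic exponential sums with bounded weights. After completing the square, the fourth moment of either sum is at most the number of solutions of $m_1^2+m_2^2=m_3^2+m_4^2$ with $|m_i|\ll H$, which is $O(H^2\log H)$. Hence $\int_0^1\|\phi\|_2^2\,d\theta\ll H^3\log H$. Apply Cauchy-Schwarz in $\theta$ and sum over the $N-\ell-1-2f$ fixed variables. The result is
\[
\ll H^{N-2}R^{2-f-\ell/2}(\log H)^C,
\]
as required.

For $E_6^{(1)}$, first sum over the two variables on one arm. By \eqref{basic} this is $O(\epsilon H^2)$, uniformly in the central variable. The other two arms form a path with four edges. Thus the whole sum is $O(\epsilon^5H^N)$, which suffices because $\mathfrak N$ has measure $O(R^2/H^2)$.

In case (B), take the basis dual to the $z_i$, scaled so that $F=b\sum n_i^2+b'(\sum n_i)^2+\sum b_in_i+b_0$ with all coefficients integers. Introduce a new variable $m=\sum n_i$. Up to a factor of modulus one, the sum becomes
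\[
\int_0^1\sum_{|m|\ll H}e(b'\theta m^2-\eta m)\prod_{i=1}^NG_i(\theta,\eta)\,d\eta,
\qquad
G_i=\sum_{|n|\ll H} h_i(n)e(\theta(bn^2+b_in)+\eta n),
\]
where $|h_i|\leq1$. The integral of $|G_i|^6$ over both variables is at most the number of pairs of triples of size $O(H)$ with equal sums and equal sums of squares. This is $O(H^3\log H)$: once the sum is fixed, we are counting coincidences between values of a fixed definite binary form. Use \eqref{basic} for the sum over $m$, H\"older's inequality for six of the $G_i$, and the trivial bound for the rest. The integral over $\mathfrak N$ is $\ll\epsilon H\cdot H^3\log H\cdot H^{N-6}$.

In case (C), all the $\lambda_i$ vanish on $V_1\cap V_2$, so this intersection is zero. Take dual bases of $V_1$ and $V_2$, complete them to a basis, and fix the other $N-10$ variables. The sum over the remaining $\mathbf n,\mathbf n'\in\Z^5$ has the form $\sum h(\mathbf n)h'(\mathbf n')e(b\theta\,\mathbf n\cdot\mathbf n')$ with $|h|,|h'|\leq1$. Its matrix is the fifth tensor power of the one in \eqref{basic}, so the sum is $O(\epsilon^5H^{10})$. Again $G(\theta)\ll\epsilon^5H^N$.
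\end{proof}

It follows that weighted counts of solutions to $F=0$ are controlled by Fourier coefficients. Define
\[
\|g\|_*=\frac1H\sup_{I,\eta}\Big|\sum_{n\in I}g(n)e(\eta n)\Big|,
\]
where $I$ runs over intervals and $\eta$ over real numbers.

\begin{proposition}\label{prop:count}
For every $R\geq1$ and every index $j$,
\[
\sum_{F(y)=0}\ \prod_{i=1}^tg_i(\lambda_i(y))\ll H^{N-2}(\log H)^C\big(R^{-1/2}+R^C\|g_j\|_*\big).
\]
\end{proposition}

\begin{proof}
The left side is $\int_0^1G(\theta)\,d\theta$. Summing Proposition \ref{prop:minor} over $R,2R,4R,\ldots$ takes care of the complement of $\M(R)$.

Next we show that
\begin{equation}\label{linear}
G(0)\ll H^N\|g_j\|_*.
\end{equation}
Let $T\subset(\R/\Z)^t$ be the annihilator of the image of $(\lambda_1,\ldots,\lambda_t):\Z^N\to\Z^t$, with Haar probability measure. Then $G(0)=\int_T\prod\widehat g_i(\eta_i)\,d\eta$. Put $m=t-N$. No nonzero vector of the image is supported on $m$ coordinates, so the projection of $T$ to any $m$ coordinates is surjective. By Parseval's identity, $\int_T\prod_{i\in J}|\widehat g_i|^2\ll H^m$ whenever $|J|=m$. Since $2m+1\leq t$, there are two disjoint such sets avoiding $j$. Cauchy-Schwarz gives $G(0)\ll H^m\cdot H^{t-2m-1}\cdot H\|g_j\|_*$, which is \eqref{linear}.

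Now let $\theta=a/q+\beta$ with $q\leq R$ and $|\beta|\leq R/H^2$. Cut $[-H,H]$ into $O(R^4)$ intervals of length at most $H/R^4$, and split each $g_i$ accordingly. In each of the $O(R^{4t})$ resulting sums, $y$ varies by $O(H/R^4)$, so $\beta F(y)$ varies by $O(R^{-3})$. We replace $e(\beta F)$ by a constant in each sum, with total error $O(H^NR^{-3})$.

The periodic function $e(aF(y)/q)$ is a combination of $q^N$ linear phases, with coefficients bounded by $1$. The $\lambda_i$ span the dual space, so each linear phase can be written as $\prod e(\eta_i\lambda_i(y))$ and absorbed into the $g_i$. Neither truncation nor modulation increases $\|g_j\|_*$. Therefore \eqref{linear} gives
\[
G(\theta)\ll H^N\big(R^{-3}+R^{4t+N}\|g_j\|_*\big).
\]
Multiplying by the measure of $\M(R)$ completes the proof.
\end{proof}

\section{Primes on a Paraboloid}\label{paraboloid}

Let $P\in\Z[k_1,\ldots,k_r]$ be a quadratic polynomial whose quadratic part $Q$ is positive definite. Put $N=r+1$, and regard $Q$ as a degenerate form on $\Q^N$, with coordinates $(s,k)$. Let $\psi_1(s,k),\ldots,\psi_t(s,k)$ be integer polynomials of degree one, with linear parts $\lambda_i$. Assume the coefficient $a_i$ of $s$ in $\psi_i$ is positive. On the paraboloid $s=P(k)$ these become quadratic polynomials
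\begin{equation}
f_i(k)=\psi_i(P(k),k).
\end{equation}

We will compare the von Mangoldt function $\Lambda$ with the model
\[
\Lambda_X^\sharp(n)=\prod_{p<z}\frac{p}{p-1}\,\mathbf 1_{p\nmid n},\qquad z=\exp\big((\log X)^{1/10}\big).
\]
The following is the case of linear phases in \cite[Theorem 1.1(ii)]{MRSTT}. Fix $A,\varepsilon>0$, and let $X^{1/3+\varepsilon}\leq h\leq X^{1-\varepsilon}$. For all $x\in[X,2X]$ outside a set of measure $O(X(\log X)^{-A})$, we have
\begin{equation}\label{mrstt}
\Big|\sum_{n\in I}(\Lambda(n)-\Lambda_X^\sharp(n))e(\eta n)\Big|\leq\frac{h}{(\log X)^A}
\end{equation}
for every interval $I\subset(x,x+h]$ and every real $\eta$.

\begin{theorem}\label{thm:paraboloid}
Suppose $(Q;\lambda_1,\ldots,\lambda_t)$ is regular and no prime divides every value of $f_1\cdots f_t$. For large $T$, there are $\gg T^r(\log T)^{-t}$ points $k\in\Z^r$ with $|k|\leq T$ at which $f_1,\ldots,f_t$ are all prime. In particular, such points are Zariski dense.
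\end{theorem}

\begin{proof}
Let $H$ be a large multiple of $10$, and let $\mathcal K$ be the set of $k\in\Z^r$ with $H^2<f_1(k)\leq 1.1H^2$. These are the lattice points in an ellipsoidal shell of volume $v\asymp H^r$. They satisfy $|k|\ll H$ and
\begin{equation}\label{close}
f_i(k)=\frac{a_i}{a_1}f_1(k)+O(H).
\end{equation}
Put $X_i=0.9a_iH^2/a_1$, so that $f_i(k)\in[1.1X_i,1.3X_i]$. Write $\Lambda_i^\sharp$ and $z_i$ for the model and the parameter attached to $X_i$.

We begin with the model. For a prime $p$, let $t_p$ be the number of $i$ with $p<z_i$. Let $\nu(p)$ be the proportion of $k$ modulo $p$ for which $p$ divides one of the corresponding $f_i(k)$. By hypothesis $\nu(p)\leq 1-p^{-r}$. Since $Q$ is nondegenerate in $r\geq5$ variables, $\nu(p)\leq t_p/p+O(p^{-2})$. For $d\leq H^{1/3}$, each residue class modulo $d$ contains $vd^{-r}+O((H/d)^{r-1})$ points of $\mathcal K$. The fundamental lemma of the sieve \cite[Chapter 6]{IK} therefore applies at level $H^{1/3}$, with total remainder $O(H^{r-1/3})$. It leaves $(1+o(1))v\prod_p(1-\nu(p))$ points, and so
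\begin{equation}\label{model}
\sum_{k\in\mathcal K}\prod_i\Lambda_i^\sharp(f_i(k))\gg H^r.
\end{equation}

Now replace the factors $\Lambda_i^\sharp$ by $\Lambda$, one at a time. The $j$th error is $\sum_{k\in\mathcal K}\prod g_i(f_i(k))$, where $g_j=\Lambda-\Lambda_j^\sharp$ and every $g_i$ is $O(\log H)$. Partition the line into intervals $(mH,(m+1)H]$, and group the points of $\mathcal K$ according to the intervals $I_i$ containing $f_i(k)$. By \eqref{close} there are $O(H)$ nonempty groups, and any one interval occurs as $I_j$ in $O(1)$ of them.

Fix a group and a point $k_0$ in it. The range $(H^2,1.1H^2]$ is a union of our intervals, so the group consists of all $k$ with $f_i(k)\in I_i$ for every $i$. Its contribution is exactly a sum as in Proposition \ref{prop:count}, with
\[
F(s,k)=P(k_0+k)-P(k_0)-s
\]
and with the functions $n\mapsto(g_i\mathbf 1_{I_i})(f_i(k_0)+n)$. Normalizing these functions costs a power of $\log H$.

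Apply \eqref{mrstt} with $X=X_j$ and $h=2H$. Call $I_j=(mH,(m+1)H]$ bad if every $x\in[(m-1)H,mH]$ is exceptional. There are $O(H(\log H)^{-A})$ bad intervals. For these we use Proposition \ref{prop:count} with $R=1$. For the others, the $j$th function has $\|\cdot\|_*\ll(\log H)^{-A}$. The $j$th error is thus
\[
\ll H^{N-1}(\log H)^C\big(R^{-1/2}+R^C(\log H)^{-A}\big).
\]
Take $R$ to be a large power of $\log H$, and then take $A$ larger still. The error is $o(H^r)$, so \eqref{model} holds with every $\Lambda_i^\sharp$ replaced by $\Lambda$.

Finally, $f_i$ takes any given value $O(H^{r-2+\varepsilon})$ times on $\mathcal K$, as we see by fixing all but two variables and using the divisor bound. There are $O(H)$ proper prime powers in the relevant range, so they contribute $O(H^{r-1+2\varepsilon})$. This proves the lower bound. Zariski density follows because a hypersurface has $O(T^{r-1})$ integer points with $|k|\leq T$.
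\end{proof}

\section{From Cusps to Orbits}\label{cusps}

Let $V=\Q^D$, $D\geq5$, carry a nondegenerate symmetric bilinear form $(\,,\,)$. Let $\Gamma\subset\mathrm O(V)$ preserve a sublattice $L$ of finite index in $\Z^D$, and assume the Zariski closure of $\Gamma$ contains $\mathrm{SO}(V)$. Let $\Or\subset L$ be a nonzero orbit. By Witt's theorem its closure is a quadric $Y$, irreducible of dimension $D-1$.

For a nonzero null vector $\xi\in V$ and $k\in\xi^\perp$, define
\begin{equation}\label{eichler}
u_k(x)=x+(x,\xi)k-\big((x,k)+\tfrac12(k,k)(x,\xi)\big)\xi.
\end{equation}
These are unipotent isometries, and $u_ku_{k'}=u_{k+k'}$. A \emph{cusp} of rank $r$ is a pair $(\xi,K)$, where $K\subset\xi^\perp$ is a positive definite lattice of rank $r$ and $u_k\in\Gamma$ for all $k\in K$. Its \emph{span} is $E=\Q\xi\oplus\Q K$. A coordinate which vanishes on $E$ is unchanged by every $u_k$. The image of a cusp under an element of $\Gamma$ is again a cusp.

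We need the following special case of Iwaniec's theorem \cite{Iw}. Suppose $f\in\Z[k_1,k_2]$ is quadratic, has positive definite quadratic part, and has no prime dividing all its values. Then $f$ represents $\gg X(\log X)^{-3/2}$ primes up to $X$. (Such an $f$ is primitive and irreducible, represents arbitrarily large odd numbers, and has linearly independent partial derivatives; these are the hypotheses of \cite{Iw}.) A curve has $O(\sqrt X)$ integer points with $f(k)\leq X$, so the points where $f$ is prime are Zariski dense in the plane.

\begin{theorem}\label{thm:criterion}
Let $t\leq D$, and assume the following.
\begin{enumerate}
\item There is a cusp $(\xi,K)$ with span $E$ such that $x_1,\ldots,x_t$ are nonzero at $\xi$, the other coordinates vanish on $E$, and the restriction of $\big((x,x);x_1,\ldots,x_t\big)$ to $E$ is regular.
\item For each $i>t$ there is a cusp $(\xi^{(i)},K^{(i)})$ of rank at least two such that $x_i$ is nonzero at $\xi^{(i)}$ and $x_{i+1},\ldots,x_D$ vanish on its span.
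\end{enumerate}
Then $\Or$ has dense prime points.
\end{theorem}

\begin{proof}
We first locate the possible local obstructions. For $i\leq t$, put $(\xi^{(i)},K^{(i)})=(\xi,K)$. Then replace every $K^{(i)}$, $1\leq i\leq D$, by a sublattice of rank two. By \eqref{eichler}, the polynomial $k\mapsto u_k(x)_i$ on $K^{(i)}$ is identically zero exactly when $x$ lies in
\begin{equation}\label{B0}
B_i^0=\{x\ :\ x_i=0,\ (x,\xi^{(i)})=0,\ (x,K^{(i)})=0\}.
\end{equation}
This subspace has codimension four. Indeed, the last three linear conditions are independent and hold at $\xi^{(i)}$, while the first fails there.

The $\Gamma$-conjugates of a nontrivial $u_k$ generate an infinite normal subgroup of $\Gamma$. Since $\mathfrak{so}(V)$ is simple, this subgroup is Zariski dense in $\mathrm{SO}(V)$. Thus any nonzero proper subspace fails to be invariant under some cusp of rank one. We may therefore choose successively cusps of rank one, with lattices $K_1,\ldots,K_m$, so that the decreasing subspaces
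\begin{equation}\label{Bj}
B_i^j=\{x\ :\ u_k(x)\in B_i^{j-1}\text{ for all }k\in K_j\}
\end{equation}
satisfy $B_i^m=0$ for every $i$. Call these cusps, together with the rank two cusps above, the \emph{small cusps}.

Let $S_0$ contain the primes up to $2D+2$, those dividing $[\Z^D:L]$, and those dividing all coordinates of one chosen point of $\Or$. Include also the primes in the denominators of the form and of all our cusps. Each of the descriptions \eqref{B0} and \eqref{Bj} says that two finite lists of rational linear forms have the same span. We enlarge $S_0$ so that these descriptions remain valid modulo every $p\notin S_0$.

Now let $S\supset S_0$, $\mathbf c$ and $d_i$ be as in \eqref{primepoints}. Say that $x$ \emph{avoids} a subspace $B$ if, for every $p\notin S$, the reduction of $x$ modulo $p$ lies outside the reduction of $B$. Every point of $\Or$ avoids $0$, since $\Gamma$ acts invertibly modulo these primes.

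Put $q=d_1\cdots d_D\prod_{p\in S}p$. If $x\equiv\mathbf c\pmod q$, then each $x_i/d_i$ is an integer coprime to $S$. Choose $q'$, composed of primes in $S$, so that for each of our cusps the entries of $u_{q'k}-1$ are polynomials in $k$ with coefficients in $q\Z$. Here $k$ is written in a basis of the cusp lattice.

Let $Z$ be any proper closed subset of $Y$. We must find a point of \eqref{primepoints} outside $Z$. Enlarge $Z$ to contain the hyperplane sections $(x,\xi^{(i)})=0$. Add also the closure of the set of $x\in Y$ for which $u_k(x)$ lies in some $B_i^j$, for some complex parameter $k$ of some small cusp. This set has dimension at most $2+(D-4)<D-1$, so $Z$ remains proper. Call $x\in\Or$ \emph{usable} if $x\notin Z$ and $x\equiv\mathbf c\pmod q$. Usable points exist, because the subgroup of $\Gamma$ acting trivially on $L/qL$ has finite index, and so its orbit through $\mathbf c$ is dense in $Y$.

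\smallskip
\emph{The basic step.} Let $x$ be usable, let $K'$ be the lattice of a small cusp, and fix $j$. Suppose there is no $i$ and no $p\notin S$ for which the whole family $u_k(x)$, $k\in K'$, lies in $B_i^j$ modulo $p$. Let $h$ be a polynomial of degree at most two on $K'$, whose reduction modulo every $p\notin S$ is defined and nonzero. We claim that there is a coset $\mathcal C\subset q'K'$ of a finite index sublattice with two properties. For every $k\in\mathcal C$, the point $u_k(x)$ avoids $B_1^j,\ldots,B_D^j$. For every $p\notin S$, some value of $h$ on $\mathcal C$ is nonzero modulo $p$.

Since $x\notin Z$, the equations expressing $u_k(x)\in B_i^j$ have no complex solution. By the Nullstellensatz, they are soluble modulo only finitely many primes. Consider a prime $p\notin S$ which arises in this way for some $i$. For each $i$, one of the equations for $B_i^j$ is a nonzero polynomial modulo $p$, of degree at most two. The product of these $D$ polynomials with $h$ has degree at most $2D+2<p$, so it is nonzero at some residue class. Impose these finitely many classes, together with $k\in q'K'$, by the Chinese remainder theorem. At any other $p\notin S$, the resulting coset covers every residue class, and the equations have no solution. This proves the claim.

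Note that the condition $u_k(x)\in Z$ defines a proper closed set of parameters, since it fails at $k=0$. All other $k\in\mathcal C$ give usable points.

\smallskip
\emph{Removing the obstructions.} Start with any usable point. It avoids every $B_i^m=0$. Suppose a usable point avoids every $B_i^j$. By \eqref{Bj}, the basic step applies to $K_j$ and the subspaces $B_i^{j-1}$, with $h=1$. It gives a usable point avoiding every $B_i^{j-1}$. After $m$ steps we have a usable point $x$ avoiding every $B_i^0$.

\smallskip
\emph{The coordinates $i>t$.} Take $i=D,D-1,\ldots,t+1$ in turn. Apply the basic step to $K^{(i)}$ with $j=0$ and $h(k)=u_k(x)_i$. Its hypotheses hold because $x$ avoids $B_1^0,\ldots,B_D^0$. In coordinates on $\mathcal C$, the polynomial $h/d_i$ has integer coefficients. Its values are coprime to $S$, and no other prime divides all of them. Its quadratic part is definite, since $(x,\xi^{(i)})\neq0$ and the $i$th coordinate of $\xi^{(i)}$ is nonzero.

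By Iwaniec's theorem, there is $k\in\mathcal C$ for which $|h(k)|/d_i$ is prime and $u_k(x)$ is usable. Replace $x$ by this point. It still avoids $B_1^0,\ldots,B_D^0$, and the coordinates already made prime have not changed.

\smallskip
\emph{The coordinates $i\leq t$.} We now use the full cusp $(\xi,K)$, which fixes the coordinates beyond $t$. Put $M=(x,\xi)\neq0$. Choose an integer $b$, composed of primes in $S$ and having the sign of $M$, such that $b\xi\in q\Z^D$. Then choose $q''$, also composed of primes in $S$, such that on $q''K$ we have $Mk\in q\Z^D$ and the polynomial
\[
P(k)=\frac{(x,k)+\frac12M(k,k)}{b}
\]
has integer coefficients. Its quadratic part is positive definite. Let $\psi_i(s,k)$ be the $i$th coordinate of $\pm(x+Mk-sb\xi)/d_i$, with the sign chosen to make the coefficient of $s$ positive. Then $\psi_i$ has integer coefficients, and
\[
f_i(k)=\psi_i(P(k),k)=\pm u_k(x)_i/d_i.
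\]
The map $(s,k)\mapsto Mk-sb\xi$ identifies the system of Section \ref{paraboloid} with the one in hypothesis (1), up to rescaling. So it is regular.

The values of each $f_i$ are coprime to $S$. For $p\notin S$, each $f_i$ is a nonzero polynomial modulo $p$, because $x$ avoids $B_i^0$. Their product has degree at most $2t<p$, so it takes a nonzero value modulo $p$. Theorem \ref{thm:paraboloid} now gives a Zariski dense set of $k$ at which all the $f_i$ are prime. One of these has $u_k(x)\notin Z$.
\end{proof}

\section{Weyl Orbits}\label{weyl}

Let $\Phi$ be a Kac-Moody root system whose Cartan matrix $(a_{ij})$ is indecomposable, symmetrizable and nondegenerate. Identify its root lattice with $\Z^D$ using the simple roots $\alpha_1,\ldots,\alpha_D$, and normalize the invariant form to be rational with $(\alpha_i,\alpha_i)>0$. The Weyl group $W$ is generated by the reflections $\sigma_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. Each $\sigma_i$ changes only the $i$th coordinate. By a subdiagram we mean the diagram of a principal submatrix.

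\begin{theorem}\label{thm:weyl}
Suppose the Dynkin diagram of $\Phi$ has a connected affine subdiagram with at least six nodes, other than $A_5^{(1)}$. Then every nonzero $W$-orbit in the root lattice has dense prime points. In particular, its saturation number is $D$ if there is no local obstruction.
\end{theorem}

\begin{proof}
The Lie algebra of the Zariski closure of $W$ is a $W$-invariant subspace of $\mathfrak{so}(V)\cong\bigwedge^2V$. It is nonzero because $W$ is infinite. Since the diagram is connected and the matrix is nondegenerate, $V$ is absolutely irreducible. By Steinberg's theorem \cite[Chapter V, \S2, Exercise 3]{Bou}, an irreducible group generated by $\dim V$ reflections acts irreducibly on every exterior power of $V$. Thus the closure of $W$ contains $\mathrm{SO}(V)$; compare \cite{BH}.

Number the nodes so that $1,\ldots,N$ form the affine subdiagram and $\{1,\ldots,i\}$ is connected for each $i\geq N$. Let $\xi$ be the null root of the affine subsystem. Its first $N$ coordinates are positive. If $\alpha$ is a simple root of the underlying finite root system, then $\alpha+c\xi$ is a real root for some integer $c>0$ \cite[Proposition 6.3]{Kac}. Direct calculation gives
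\[
\sigma_\alpha\sigma_{\alpha+c\xi}=u_k,\qquad k=\frac{2c\alpha}{(\alpha,\alpha)}.
\]
These vectors $k$ generate a lattice $K$, and $(\xi,K)$ is a cusp with span $\Q\alpha_1\oplus\cdots\oplus\Q\alpha_N$. It satisfies hypothesis (1) of Theorem \ref{thm:criterion} with $t=N$, in case (A).

For $i>N$, let $(\xi^{(i)},K^{(i)})$ be the image of this cusp under $\sigma_i\sigma_{i-1}\cdots\sigma_{N+1}$. Its span lies in $\Q\alpha_1\oplus\cdots\oplus\Q\alpha_i$. We claim that the first $i$ coordinates of $\xi^{(i)}$ are positive. Writing $\xi^{(N)}=\xi$, the new coordinate at each stage is $-\sum_{j<i}a_{ij}\xi_j^{(i-1)}$. This is positive by induction, because node $i$ has an earlier neighbor. So hypothesis (2) holds as well.
\end{proof}

The condition on the diagram is mild in large rank. A uniformly random graph on $D$ nodes has an induced cycle of length seven with probability tending to one. Any tree with two branch nodes contains some $D_r^{(1)}$ with $r\geq5$. Any indefinite tree with three arms contains $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$. For trees, no fixed factors are needed in the real roots.

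\begin{corollary}
In Theorem \ref{thm:weyl}, suppose the diagram is a simply laced tree. Then the real roots $p_1\alpha_1+\cdots+p_D\alpha_D$ with every $p_i$ prime are Zariski dense in the quadric containing the real roots.
\end{corollary}

\begin{proof}
Starting from a simple root and reflecting in one new adjacent node at a time, we see that $\mathbf c=\alpha_1+\cdots+\alpha_D$ is a real root. For this point every $d_i$ is $1$. Every root is positive or negative, and negation preserves the real roots, so the positive points of \eqref{primepoints} are already dense.
\end{proof}

This applies to $E_n$ for every $n\geq10$. The Weyl group is thin as soon as $n\geq11$.

\section{Sphere Packings}\label{packings}

We use the Kleinian packings of Kapovich and Kontorovich \cite{KK}, which include the crystallographic packings of \cite{KN}. An infinite packing $\Pa$ of $\R^n\cup\{\infty\}$ is \emph{Kleinian} if its open balls are the components of the domain of discontinuity of a geometrically finite group $\Gamma$ of M\"obius transformations. It is \emph{integral} if every bend is an integer. Integral Kleinian packings exist in every dimension \cite{KK}.

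In inversive coordinates, $\Gamma$ acts on a real quadratic space of signature $(n+1,1)$. An oriented sphere is a vector $v$ with $(v,v)=1$, and its bend is $(v,w)$ for a fixed null vector $w$. Tangent spheres of $\Pa$ have product $-1$. Choose spheres $v_1,\ldots,v_{n+2}$ of an integral Kleinian packing which form a basis, and use the coordinates $x_i=(v_i,x)$. Then
\[
\Or=\Gamma w\subset\Z^{n+2}
\]
lists the bends of the tuples $\gamma v_1,\ldots,\gamma v_{n+2}$, $\gamma\in\Gamma$. We call it the \emph{orbit of bends} of the tuple.

Let us check that Section \ref{cusps} applies; compare \cite{KK}. A thickening of the convex core has finite volume, so the totally geodesic boundary of the core has finite area. Hence the stabilizer of any sphere $v\in\Pa$ is a lattice in $\mathrm O(v^\perp)$. By the Borel density theorem, applied to two of the spheres, the Zariski closure of $\Gamma$ contains the special orthogonal group. It follows that $\Or$ generates a $\Gamma$-invariant sublattice $L$ of finite index in $\Z^{n+2}$. The invariant form is unique up to scale, so a positive multiple of it is rational.

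The stabilizer of $v_i$ is a lattice contained in the discrete group $\mathrm O(L\cap v_i^\perp)$, and therefore has finite index there. Consequently,
\begin{equation}\label{spherecusp}
\text{every rational null vector $\xi\neq0$ in $v_i^\perp$ belongs to a cusp of rank $n-1$ with span $\{\xi,v_i\}^\perp$.}
\end{equation}

\begin{theorem}\label{thm:descartes}
Let $\Pa$ be an integral Kleinian packing of dimension $n\geq6$, and let $v_1,\ldots,v_{n+2}$ be mutually tangent spheres of $\Pa$. Their orbit of bends has dense prime points in the cone \eqref{gosset}. In particular, its saturation number is $n+2$ if there is no local obstruction.
\end{theorem}

\begin{proof}
The Gram matrix of the $v_i$ has entries $1$ on the diagonal and $-1$ elsewhere. It is invertible, and its inverse gives
\[
2(x,x)=\sum_ix_i^2-\frac1n\Big(\sum_ix_i\Big)^2.
\]
For $i\neq j$, the null vector $v_i+v_j$ has coordinates $0$ in positions $i,j$ and $-2$ in all others. By \eqref{spherecusp}, it belongs to a cusp with span $\{x_i=x_j=0\}$.

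Apply Theorem \ref{thm:criterion} with $t=n$. The cusp of $v_{n+1}+v_{n+2}$ satisfies hypothesis (1), in case (B). For hypothesis (2), use $v_1+v_{n+2}$ when $i=n+1$, and $v_1+v_2$ when $i=n+2$.
\end{proof}

The last step in the proof of Theorem \ref{thm:criterion} also gives a count. There are $\gg X^{(n-1)/2}(\log X)^{-n}$ configurations as in \eqref{primepoints} with all bends at most $X$.

A Kleinian packing need not contain $n+2$ mutually tangent spheres. Our last result applies to every packing of sufficiently high dimension. Its hypothesis is a nonempty Zariski open condition on the tuple, so every such packing contains tuples which satisfy it.

\begin{theorem}\label{thm:generic}
Let $\Pa$ be an integral Kleinian packing of dimension $n\geq12$. Let $v_1,\ldots,v_{n+2}$ be linearly independent spheres of $\Pa$ whose Gram matrix has a nonzero $5\times5$ minor with disjoint sets of row and column indices. Then their orbit of bends has dense prime points.
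\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:criterion} with $t=n+2$, so only hypothesis (1) is needed. By Meyer's theorem, $v_1^\perp$ contains a nonzero rational null vector. Thus \eqref{spherecusp} gives a cusp with span $E=\Pi^\perp$, where $\Pi$ is a plane on which the form has rank one, and $\xi$ spans the radical of $\Pi$. Over $\C$, such planes form a single orbit $\mathcal X$ of the special orthogonal group. So $\mathcal X$ is irreducible, and the planes belonging to cusps are Zariski dense in it. It suffices to show that each requirement holds on a nonempty open subset of $\mathcal X$.

This is clear for the requirement that every coordinate of $\xi$ be nonzero. Next, $n$ given coordinates are independent on $\Pi^\perp$ exactly when $\Pi$ meets the span $U$ of the corresponding $v_i$ only in $0$. This condition is open. To satisfy it, choose a null vector $\xi\notin U\cup U^\perp$. The hyperplanes $\xi^\perp$ and $U+\C\xi$ are distinct, so the first contains a non-null vector outside the second. Together with $\xi$, it spans a suitable plane.

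It remains to verify (C). Divide the $v_i$ into two sets with at least seven members each, separating the rows of the given minor from its columns. Let $U_1,U_2$ be their spans, and put $A_j=U_j^\perp$. Every coordinate vanishes on $A_1$ or on $A_2$. The pairing between $A_1$ and $A_2$ has rank $\dim U_2-\dim(A_1\cap U_2)$. This is also the rank of the pairing between $U_1$ and $U_2$, so it is at least five.

Consider the planes $\Pi$ for which each $A_j\cap\Pi^\perp$ has codimension two in $A_j$, and the pairing between these two intersections has rank at least five. They form an open subset $\mathcal U$ of the Grassmannian. A cusp whose plane lies in $\mathcal U$ satisfies (C), so we must show that $\mathcal U$ meets $\mathcal X$.

The space $U_2$ is dual to $A_1$, and $U_1$ is dual to $A_2$. Since both $A_j$ have dimension at least seven, generic planes $\Pi_j\subset U_j$ leave a pairing of rank at least five between $A_1\cap\Pi_2^\perp$ and $A_2\cap\Pi_1^\perp$. Generic $\Pi_j$ are also nondegenerate, because the radical of a real subspace in signature $(n+1,1)$ has dimension at most one. Take bases $a,b$ of $\Pi_1$ and $a',b'$ of $\Pi_2$. For every complex $\tau\neq0$, the plane spanned by $a+\tau a'$ and $b+\tau b'$ lies in $\mathcal U$.

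The Gram determinant of this plane is a polynomial of degree four in $\tau$ with nonzero constant term, so it has a nonzero root. Hence $\mathcal U$ contains a degenerate plane. Every degenerate plane is in the closure of $\mathcal X$: fix a nonzero $\xi$ in its radical, and perturb a second basis vector within $\xi^\perp$. Therefore $\mathcal U$ meets $\mathcal X$.
\end{proof}

Apart from regularity, Theorem \ref{thm:criterion} asks very little of an orbit, so the main obstacle in lower dimensions lies in Section \ref{sums}. For $n=5$, and for the hexagon, the estimates used there bound the minor arcs only by the size of the main term times a power of a logarithm. For circle packings the paraboloid is a parabola, and the analog of Theorem \ref{thm:paraboloid} is Schinzel's hypothesis for two quadratic polynomials in one variable. Can the smaller cases, beginning with Soddy's packings in dimension three, be reached by averaging over many cusps at once?

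\end{document}
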